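# A short proof of Heida's extension theorem for the Poisson Boolean model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heida showed that Sobolev functions on the infinite cluster of the Poisson Boolean model extend to $\mathbb R^d$ with scale-uniform $L^p$-to-$L^r$ bounds on the gradient and on the symmetric gradient. We give a short proof for a larger range of exponents. The operator is an explicit inverse-distance average of extensions from single balls, so the only geometry needed is that of two balls. We also prove the gradient estimates of Heida's reduction for general Lipschitz domains, and show by example that two of his other statements need additional hypotheses.

## 1. Introduction

Let $d\ge2$. Place open unit balls at the points of a stationary Poisson process of supercritical intensity. Let
$$P=\bigcup_i B_i,\qquad B_i=B(x_i,1),$$
be the unbounded component of their union. This set has arbitrarily thin necks, narrow gaps and large holes.

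Throughout, $D$ is either the gradient $\nabla$ on scalar functions or the symmetric gradient $\nabla^s$ on vector fields. Thus $\ker D$ consists of the constants or of the infinitesimal rigid motions. We write $W^{1,p}_{\rm loc}(\overline P)$ for the functions that lie in $W^{1,p}(P\cap B)$ for every ball $B$. For $1\le r<p<\infty$ we define $q$ by
$$\frac1q=\frac1r-\frac1p .$$

**Theorem 1.** Let $d<p<\infty$ and $1\le r<\frac{2p}{p+1}$. If $D=\nabla^s$, assume also $r<\frac{2p}{d+2}$. Almost surely there is a linear operator
$$U:W^{1,p}_{\rm loc}(\overline P)\to W^{1,p}_{\rm loc}(\mathbb R^d),\qquad Uu=u\text{ on }P,$$
with the following property. For every bounded set $Q$ there is a finite random constant $C$ such that, for all $m\ge1$ and all $u$ vanishing on $P\setminus mQ$,
$$\frac1{m^d}\int_{\mathbb R^d}|DUu|^r\le C\Big(\frac1{m^d}\int_P|Du|^p\Big)^{r/p},\qquad
\frac1{m^d}\int_{\mathbb R^d}|Uu|^r\le C\Big(\frac1{m^d}\int_P|u|^p\Big)^{r/p}. \tag{1}$$
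Moreover, $Uu$ is supported within distance $C\log(1+m)$ of $mQ$.

### Previous results

Uniform extension without loss of exponent is known for periodic perforations [CS, OSY] and for minimally smooth random ones [GK]. Extension with loss of exponent, under moment conditions on the gaps between disjoint spherical holes, goes back to Zhikov; see [JKO].

Estimates of the form (1) are the stated goal of Heida's paper [H]. His theorem for the Boolean model [H, Theorem 1.18] gives the first estimate in (1), with the left integral over $mQ$, under the conditions
$$p>d,\qquad \frac{pr}{p-r}<2,\qquad r<d+2\quad\Big(r<\frac{d+2}2\text{ for }\nabla^s\Big).$$
It places the support within distance $m^{1-\beta}$ of $mQ$, for each $\beta\in(0,1)$ and large $m$.

The middle condition says $r<2p/(p+2)$. Since $p>d$, this implies both of our conditions, so **Theorem 1 contains Heida's theorem in full**. The sequel [H3] continues his framework for general Lipschitz domains. I know of no proof for the Boolean model outside that framework.

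### What is new

The main contribution is the proof, which occupies Sections 2–4. The proof in [H] uses local Lipschitz radii and constants and their distributions, an adapted covering of $\partial P$, Nitsche extensions, a Voronoi tessellation, two partitions of unity, and several mixed Korn inequalities. We replace these by formula (4) and one lemma about two balls. The larger range of $r$ and the logarithmic support bound come at no extra cost.

Section 5 is independent of that proof and treats the other main extension statements of [H].

- We prove the gradient estimates of the general reduction, Theorems 1.11 and 1.14 of [H], under a weaker moment condition.
- We show that the additional $L^r$ bound in Theorem 1.11 can fail under the printed hypotheses.
- We show that Theorem 1.16, on Delaunay pipes, is false as stated. We do not determine the correct exponents for that model.

Inverse-distance weights are due to Shepard [S]. Subtracting an element of $\ker D$ before extending is classical [OSY]. Chains of balls, followed by Hölder's inequality and the ergodic theorem, are also used in [H].

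### Results used

We use no result of [H]. We use the inequalities of Morrey, Hardy and Young, Sobolev extension from a ball, the multivariate Mecke formula [LP, Theorem 4.4], the ergodic theorem for $\mathbb Z^d$, and the following two facts.

**(K) Poincaré and Korn inequalities** (see [DM]). Let $1<p<\infty$, let $A$ be a bounded convex open set, and let $\Pi_A$ be the $L^2(A)$-projection onto $\ker D$. Then
$$\|u-\Pi_Au\|_{W^{1,p}(A)}\le C\|Du\|_{L^p(A)}.$$
By scaling, the same constant serves for all smaller similar copies of $A$. For Theorem 1 we need only balls.

**(P) Uniqueness of the large cluster in a box** ([P, PP], in the form stated in [AV, Proposition 2.2]). Let $n$ be a power of $3$. Join two Poisson points of $[-n,n]^d$ if their unit balls overlap. With probability at least $1-e^{-cn}$, this graph has exactly one component $\mathcal C_n$ of diameter greater than $n/50$, and every point of the box is within $n/50$ of $\mathcal C_n$.

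Fact (P) takes the place of the large deviation theorem for graph distances quoted in [H].

## 2. The operator

Almost surely the balls form a locally finite family and no two are tangent. Sections 2 and 3 are deterministic, and their constants depend only on $d,p,r$.

Fix a linear extension operator from the unit ball to $\mathbb R^d$ that is bounded in both $L^p$ and $W^{1,p}$, such as reflection followed by a cut-off. Let $T_i$ be its translate to $B_i$, write $\Pi_i=\Pi_{B_i}$, and set
$$u_i=\Pi_iu+T_i(u-\Pi_iu). \tag{2}$$
Then $u_i=u$ on $B_i$. By (K) and Morrey's inequality, $u_i$ is continuous and
$$\|u_i-\Pi_iu\|_{L^\infty(\mathbb R^d)}+\|Du_i\|_{L^p(\mathbb R^d)}\le C\|Du\|_{L^p(B_i)}. \tag{3}$$

Put
$$h_i=\operatorname{dist}(\cdot,B_i),\qquad h=\min_i h_i,\qquad h_{ij}=\max(h_i,h_j),\qquad \chi_i=(1+h-h_i)_+,$$
and let $I(x)=\{i:\chi_i(x)>0\}$. The functions $\chi_i$ are $2$-Lipschitz, take values in $[0,1]$, and form a locally finite family. If $B_i$ is a nearest ball to $x$, then $\chi_i(x)=1$.

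Define $Uu=u$ on $P$ and
$$\boxed{\;Uu=\frac{\sum_i(\chi_i/h_i)\,u_i}{\sum_i\chi_i/h_i}\quad\text{on }\mathbb R^d\setminus\overline P.\;} \tag{4}$$
Since $\partial P$ is a null set, this defines $Uu$ almost everywhere.

**Lemma 2 (gluing).** We have $Uu\in W^{1,p}_{\rm loc}(\mathbb R^d)$, and at almost every $x$,
$$|DUu|\le\sum_{i\in I(x)}|Du_i|+\sum_{\substack{i,j\in I(x)\\ i\ne j}}\Big(2+\frac1{h_{ij}}\Big)|u_i-u_j|. \tag{5}$$
Where $h_{ij}=0$ we have $u_i=u_j$, and the corresponding term is read as zero.

*Proof.* For $\varepsilon>0$ put $s_i=h_i+\varepsilon$, $s=h+\varepsilon$, $w_i=\chi_i/s_i$ and $W=\sum_iw_i$. Then $W\ge1/s$, and
$$F_\varepsilon=W^{-1}\sum_iw_iu_i\in W^{1,p}_{\rm loc}(\mathbb R^d).$$
As $\varepsilon\to0$, we have $F_\varepsilon\to Uu$ pointwise off $\overline P$. The same holds on $P$, where $w_i/W\to0$ unless $h_i=0$. The convergence is dominated by $\sum_{i\in I(x)}|u_i|$, so it holds in $L^p_{\rm loc}$.

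The quotient rule gives
$$\nabla F_\varepsilon=\sum_i\frac{w_i}W\nabla u_i+\sum_{i\ne j}\frac{w_j}{W^2}(u_i-u_j)\otimes\nabla w_i ,$$
where almost everywhere only indices in $I(x)$ contribute. Since $s\le\min(s_i,s_j)$,
$$\frac{w_j|\nabla w_i|}{W^2}\le\frac{s^2}{s_j}\Big(\frac2{s_i}+\frac1{s_i^2}\Big)\le2+\frac1{\max(s_i,s_j)}.$$
So $F_\varepsilon$ satisfies (5), both for $D$ and for the full gradient.

It now suffices to show that $(u_i-u_j)/h_{ij}\in L^p_{\rm loc}$ for each pair. Then $F_\varepsilon\rightharpoonup Uu$ in $W^{1,p}_{\rm loc}$, and the convex constraint (5) passes to the weak limit.

If $B_i$ and $B_j$ are disjoint, then $h_{ij}$ is bounded below, because they are not tangent.

If they overlap, take the midpoint of their centres as origin and put $\sigma=1-|x_i|>0$. For a unit vector $\theta$, the ray $t\theta$ leaves $B_i\cap B_j$ at some $t_\theta\in[\sigma,1]$. Say it leaves $B_i$ there. The convex function $t\mapsto|t\theta-x_i|-1$ equals $-\sigma$ at $0$ and vanishes at $t_\theta$. Hence
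$$h_{ij}(t\theta)\ge\sigma(t-t_\theta)\qquad(t\ge t_\theta).$$
The function $f=u_i-u_j$ vanishes on the ray up to $t_\theta$. For $T>1$ and almost every $\theta$, Hardy's inequality therefore gives
$$\int_{t_\theta}^T\frac{|f(t\theta)|^p}{h_{ij}(t\theta)^p}\,dt\le C\sigma^{-p}\int_{t_\theta}^T|\nabla f(t\theta)|^p\,dt .$$
The Jacobian $t^{d-1}$ is bounded above and below on $[\sigma,T]$, so integration over $\theta$ finishes the proof. ∎

## 3. Local estimates

For any two distinct unit balls define
$$\Omega_{ij}=\{0<h_i<1,\ 0<h_j<1\},\qquad g_{ij}=\|1/h_{ij}\|_{L^r(\Omega_{ij})}.$$
If they overlap, their neck has radius $a_{ij}=(1-|x_i-x_j|^2/4)^{1/2}$. Put $b_{ij}=a_{ij}^{-d/p}$ if they overlap and $D=\nabla^s$, and $b_{ij}=0$ otherwise. The weight of the pair is
$$\psi_{ij}=g_{ij}+b_{ij}.$$
It is a function $\psi(x_i-x_j)$ of the difference of the centres.

**Lemma 3 (two balls).** Suppose $B_i$ and $B_j$ overlap. Let $c=(x_i+x_j)/2$ and $E=\|Du\|_{L^p(B_i\cup B_j)}$. Then
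$$|u_i(x)-u_j(x)|\le C(1+b_{ij}|x-c|)E\qquad(x\in\mathbb R^d), \tag{6}$$
$$\|(u_i-u_j)/h_{ij}\|_{L^r(\Omega_{ij})}\le C\psi_{ij}E. \tag{7}$$

*Proof.* Write $a=a_{ij}$ and $b=b_{ij}$. By (3), $u_i-u_j$ is uniformly within $CE$ of the affine map $\Pi_iu-\Pi_ju$. Also $u_i(c)=u_j(c)$. So (6) follows once we show that this affine map has gradient at most $CbE$. For $D=\nabla$ its gradient is zero.

For $D=\nabla^s$, consider $B^*=B(c,a)$. The half of $B^*$ facing $x_i$ lies in $B_i$, and the other half lies in $B_j$. Compare the constant matrices $\nabla\Pi_iu$ and $\nabla\Pi_{B^*}u$ with $\nabla u$ on the first half. By (K) on $B_i$ and on $B^*$,
$$a^{d/p}\,|\nabla\Pi_iu-\nabla\Pi_{B^*}u|\le CE.$$
The same holds for $j$, and (6) follows.

On $\Omega_{ij}$ the parallelogram law gives
$$|x-c|^2\le(1+h_{ij})^2-(1-a^2)\le a^2+3h_{ij}.$$
Since $p>d$, we have $ab\le1$. So (6) yields
$$\frac{|u_i-u_j|}{h_{ij}}\le C\Big(\frac1{h_{ij}}+\frac b{\sqrt{h_i}}\Big)E\qquad\text{on }\Omega_{ij}.$$
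As $r<2$, the function $h_i^{-1/2}$ lies in $L^r(\{0<h_i<1\})$. This proves (7). ∎

For $z\in\mathbb Z^d$ let $\square_z=z+[0,1]^d$ and $I_z=\bigcup_{x\in\square_z}I(x)$. Let $R_z$ be the least integer $R\ge d$ such that the balls $B_i$, $i\in I_z$, lie in $B(z,R)$ and can be joined to one another by chains of overlapping balls inside $B(z,R)$.

Let $N(z,n)$ be the number of Poisson points in $B(z,n)$, and put
$$Y(z,n)=1+\max_e\psi_e+\max_{e\ne e'}\psi_e\psi_{e'}.$$
Here $e,e'$ run over unordered pairs of Poisson points in $B(z,n)$, and an empty maximum is zero. The two pairs may share a point, but they must be different.

**Lemma 4 (one cube).** With $R=R_z$, $N=N(z,R)$ and $Y=Y(z,R)$,
$$\|DUu\|_{L^r(\square_z)}\le CN^3RY\,\|Du\|_{L^p(P\cap B(z,R))},$$
$$\|Uu\|_{L^r(\square_z)}\le CNR\,\|u\|_{L^p(P\cap B(z,R))}.$$

*Proof.* On $\square_z\cap P$ both bounds are Hölder's inequality, so we work on $\square_z\setminus\overline P$. By (2), $\|u_i\|_{L^p(\square_z)}\le CR\|u\|_{L^p(B_i)}$ for $i\in I_z$. Since (4) is a convex combination, the second bound follows.

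For the first, let $E=\|Du\|_{L^p(P\cap B(z,R))}$. By (3), the first sum in (5) contributes at most $CNE$. The second sum has at most $N^2$ terms, and we show that each contributes at most $CNRYE$.

Fix $i\ne j$ in $I_z$. Join $B_i$ to $B_j$ inside $B(z,R)$ by a chain without repetitions. Adding (6) over its links $e$ gives
$$\sup_{\square_z}|u_i-u_j|\le CNR\big(1+\max_e\psi_e\big)E. \tag{8}$$
Outside $\Omega_{ij}$ we have $h_{ij}\ge1$, so (8) suffices there. On $\Omega_{ij}$ we have $2+1/h_{ij}\le3/h_{ij}$, and there are two cases.

- If $B_i$ and $B_j$ overlap, use (7).
- If not, then $\{i,j\}$ is not a link of the chain. Hence $g_{ij}(1+\max_e\psi_e)\le Y$, and (8) suffices again. ∎

## 4. Proof of Theorem 1

**Step 1: $R_0$ has an exponential tail.** Let $n$ be a large power of $3$. Suppose the event in (P) holds for $n,3n,9n,\dots$; this fails with probability at most $Ce^{-cn}$.

Since $\operatorname{diam}\mathcal C_n\ge n>3n/50$, we have $\mathcal C_n\subset\mathcal C_{3n}$, and likewise at every later scale. So the points of $\mathcal C_n$ are centres of balls of $P$. Hence $h\le n/50$ on $\square_0$, and $|x_i|\le n/2$ for all $i\in I_0$.

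Each such $x_i$ is joined to infinity. Its component in $[-n,n]^d$ therefore has diameter at least $n/2-2$, and must be $\mathcal C_n$. Thus $R_0\le dn$. After adjusting the constants,
$$\mathbb P(R_0\ge n)\le Ce^{-cn}\qquad\text{for all }n. \tag{9}$$

**Step 2: $\psi\in L^t(\mathbb R^d)$ for some $t>q$.** The hypotheses say that $q(1-1/r)<1$ and, if $D=\nabla^s$, that $qd/p<2$. Choose $t>q$ satisfying the same inequalities. In the symmetric case $b\in L^t$, because
$$\int_{|y|<2}(1-|y|^2/4)^{-td/(2p)}\,dy<\infty .$$

For $g$, let $k_s(x)=(|x|-1)^{-s}\mathbf 1_{\{1<|x|<2\}}$. This function lies in $L^\tau$ whenever $s\tau<1$. Choose $s\in(0,1)$ so close to $1$ that $(r-s)t/r<1$. Since $h_{ij}^{-r}\le h_i^{-s}h_j^{-(r-s)}$,
$$g_{ij}^r\le(k_s*k_{r-s})(x_i-x_j).$$
Here $k_s\in L^1$ and $k_{r-s}\in L^{t/r}$. By Young's inequality, $g\in L^t$.

**Step 3: the local constant has a finite $q$-th moment.** Bound the maxima in $Y(0,n)^t$ by sums and apply the Mecke formula. The resulting integrands are
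$$\psi(x-y)^t,\qquad \psi(x-y)^t\psi(x-y')^t,\qquad \psi(x-y)^t\psi(x'-y')^t,$$
with all variables in $B(0,n)$. Integrating first in $y$ and $y'$ and using Step 2 gives $\mathbb E\,Y(0,n)^t\le Cn^{2d}$. Each moment of the Poisson variable $N(0,n)$ also grows polynomially in $n$.

Set
$$Z_z=N(z,R_z)^3\,R_z^{1+(d+1)/p}\,Y(z,R_z),\qquad \vartheta=\tfrac12\Big(\frac1q-\frac1t\Big)>0.$$
Split according to the value of $R_0$. Hölder's inequality on the probability space and (9) give
$$\|Z_0\|_q\le\sum_n n^{1+(d+1)/p}\,\|N(0,n)^3\|_{1/\vartheta}\,\|Y(0,n)\|_t\;\mathbb P(R_0=n)^{\vartheta}<\infty .$$

**Step 4: summation.** The field $(R_z,Z_z)$ is stationary. By (9) with Borel–Cantelli, and by the ergodic theorem, there is almost surely a finite $C$ such that
$$R_z\le C\log(2+|z|)\quad(z\in\mathbb Z^d),\qquad \sum_{|z|\le n}Z_z^q\le Cn^d\quad(n\ge1). \tag{10}$$
From here on, constants may depend on the realization and on $Q$.

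Let $u$ vanish on $P\setminus mQ$. By Lemma 4, $Uu=0$ on $\square_z$ unless $\operatorname{dist}(z,mQ)<R_z$. By (10), this forces $|z|\le Cm$ and then $R_z\le C\log(1+m)$. The support statement follows.

Let $f$ be $|Du|$ or $|u|$, extended by zero outside $P$, and let $F$ be $DUu$ or $Uu$ accordingly. Put
$$f_z=R_z^{-(d+1)/p}\|f\|_{L^p(B(z,R_z))}.$$
Then
$$\sum_zf_z^p\le\int f(x)^p\sum_z\max(1,|x-z|)^{-d-1}\,dx\le C\|f\|_{L^p}^p .$$
Lemma 4 gives $\|F\|_{L^r(\square_z)}\le CZ_zf_z$. By Hölder's inequality and (10),
$$\|F\|_{L^r(\mathbb R^d)}\le C\Big(\sum_{|z|\le Cm}Z_z^q\Big)^{1/q}\Big(\sum_zf_z^p\Big)^{1/p}\le Cm^{d/q}\|f\|_{L^p}.$$
This is (1). ∎

## 5. The other extension statements in [H]

### 5.1 The reduction for general Lipschitz domains

Theorems 1.11 and 1.14 of [H] bound the gradient of an extension up to two remainder terms, which are left to be estimated in each model. We prove these gradient bounds with the remainders of [H, Lemmas 4.7 and 4.9], from which the two theorems are deduced there. (Theorem 1.11 prints the remainders differently from Lemma 4.7.)

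Now let $P$ be a Lipschitz domain, $\mathfrak r>0$, $n\ge0$ and $1\le r<p<\infty$. For $y\in\partial P$, let $2\delta(y)$ be the supremum of the radii $t<\mathfrak r$ for which $P\cap B(y,t)$ is the part of $B(y,t)$ below a Lipschitz graph, in suitable coordinates. Let $M_t(y)$ be the infimum of the Lipschitz constants possible at radii greater than $t$. Put
$$\rho(y)=2^{-5}\sup_{t<\delta(y)}t\,(4M_t(y)^2+2)^{-n/2}.$$
Since $B(y',t-|y-y'|)\subset B(y,t)$, the functions $2\delta$ and $32\rho$ are $1$-Lipschitz.

Let $k=1$ for $D=\nabla$ and $k=2$ for $D=\nabla^s$. Heida's hypotheses of extension order $n$ and microscopic regularity $\alpha\in[0,1]$ provide the following at a dense set of points $y\in\partial P$.

- There is a linear extension from $P\cap B(y,\delta/8)$ to $B(y,\rho)$ that increases $\|Du\|_{L^p}$ by a factor of at most $C(1+M_{\delta/8})^k$.
- The set $P\cap B(y,\rho/8)$ contains a ball of radius $\rho/(32(1+M_\rho^\alpha))$.

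Choose a maximal family of such points $y_i$ with $|y_i-y_j|\ge\frac12\max(\rho_i,\rho_j)$, where $\rho_i=\rho(y_i)$. Write $\delta_i=\delta(y_i)$ and $A_i=B(y_i,\rho_i)$. The balls $\frac14A_i$ are disjoint. By maximality and the Lipschitz bound on $\rho$, the balls $\frac23A_i$ cover $\partial P$. Intersecting balls $A_i$ have comparable radii, so the $A_i$ have bounded overlap.

Let $u_i$ now denote the local extension to $A_i$. Let $\tau_iu$ be the mean of $u$ over the small ball at $y_i$. If $D=\nabla^s$, add to this the mean skew gradient on that ball, applied to $x$ minus its centre. Put
$$\kappa_i=(1+M_{\delta_i/8}(y_i))^k(1+M_{\rho_i}(y_i))^{\alpha(d-1)/p},\qquad
K=\max_i\mathbf 1_{A_i}\,\kappa_i\,(1+M_{\delta_i/8}(y_i))^{nd/p}.$$

**Proposition 5.** Given $u\in W^{1,p}_{\rm loc}(\overline P)$ and $v\in W^{1,p}_{\rm loc}(\mathbb R^d)$, there is an extension $V\in W^{1,p}_{\rm loc}(\mathbb R^d)$ of $u$, linear in $(u,v)$, with the following property. If $Q$ is bounded and open, $Q^+$ is its $\mathfrak r$-neighbourhood and $S=Q\setminus P$, then
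$$\int_S|DV|^r\le C\|K\|_{L^q(Q)}^r\|Du\|_{L^p(P\cap Q^+)}^r+C\sum_i\rho_i^{-r}\int_{A_i\cap S}|\tau_iu-v|^r+C\int_S|Dv|^r .$$

To recover Heida's estimates, take $v=\sum_a\Phi_a\mathcal M_au$. Here $(\Phi_a)$ is his Voronoi partition of unity and $\mathcal M_au\in\ker D$ are his local averages. Convexity gives $|\tau_iu-v|^r\le\sum_a\Phi_a|\tau_iu-\mathcal M_au|^r$, which yields his first remainder. His second remainder is $Dv$, written out in differences $\mathcal M_au-\mathcal M_bu$. Finally, $K^q$ is bounded, factor by factor, by the stationary field he assumes integrable. So the ergodic theorem gives $\|K\|_{L^q(mQ)}\le C_\omega m^{d/q}$.

*Proof.* Take cut-offs $\eta_i\in C_c^\infty(A_i;[0,1])$ equal to $1$ on $\frac23A_i$, with $|\nabla\eta_i|\le C/\rho_i$. Set $\phi_i=\eta_i/\max(1,\sum_j\eta_j)$. Define $V=u$ on $P$, and
$$V=v+\sum_i\phi_i(u_i-v)\qquad\text{off }P.$$
Near $\partial P$ we have $V=\sum_i\phi_iu_i$ on both sides, so $V\in W^{1,p}_{\rm loc}$. Off $\overline P$,
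$$|DV|\le|Dv|+C\sum_i\mathbf 1_{A_i}\Big(G_i+\frac{|\tau_iu-v|}{\rho_i}\Big),\qquad G_i=|Du_i|+\frac{|u_i-\tau_iu|}{\rho_i}.$$
By bounded overlap, it remains to bound $\sum_i\|G_i\|^r_{L^r(A_i\cap Q)}$. Let $E_i=\|Du\|_{L^p(P\cap B(y_i,\delta_i/8))}$. We claim that
$$\|G_i\|_{L^p(A_i)}\le C\kappa_iE_i. \tag{11}$$

Rescale so that $\rho_i=1$, and let $s$ be the radius of the small ball $B^0$. Slide it down, away from the graph, in $J=\lfloor1/(2s)\rfloor$ steps of length $s$. This gives balls $B^0,\dots,B^J$. The convex hulls of consecutive balls lie in $P\cap A_i$, are similar to a fixed set, and have bounded overlap.

Let $\tau^j$ be the analogue of $\tau_i$ for $B^j$. It fixes $\ker D$ and satisfies $\sup_{A_i}|\tau^jf|\le CJ^{d/p}\|f\|_{W^{1,p}(B^j)}$. Applying (K) on the hulls and summing with Hölder's inequality gives, for every $j$,
$$\sup_{A_i}|\tau_iu-\tau^ju|\le CJ^{1+(d-1)/p}E_i .$$
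Let $\pi=\Pi_{A_i}u_i$. By (K) and bounded overlap, some $j$ satisfies $\|u_i-\pi\|_{W^{1,p}(B^j)}\le CJ^{-1/p}\|Du_i\|_{L^p(A_i)}$. For this $j$,
$$\sup_{A_i}|\tau^ju-\pi|\le CJ^{(d-1)/p}\|Du_i\|_{L^p(A_i)}.$$
Now $J\le C(1+M_{\rho_i})^\alpha\le C(1+M_{\delta_i/8})^k$. The last two displays, (K) on $A_i$, and the assumed bound on $Du_i$ give (11).

The balls $B(y_i,\delta_i/8)$ through a given point have comparable radii and contain the disjoint balls $\frac14A_i$. Comparing volumes gives
$$\sum_i(\rho_i/\delta_i)^d\,\mathbf 1_{B(y_i,\delta_i/8)}\le C.$$
Also $\delta_i/\rho_i\le C(1+M_{\delta_i/8}(y_i))^n$. Summing over the $A_i$ that meet $Q$, (11) and Hölder's inequality give
$$\Big(\sum_i\|G_i\|^r_{L^r(A_i\cap Q)}\Big)^{1/r}\le C\Big(\sum_i|A_i\cap Q|\,\kappa_i^q(\delta_i/\rho_i)^{dq/p}\Big)^{1/q}\Big(\sum_i(\rho_i/\delta_i)^dE_i^p\Big)^{1/p}.$$
The right side is at most $C\|K\|_{L^q(Q)}\|Du\|_{L^p(P\cap Q^+)}$. ∎

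### 5.2 The $L^r$ bound in Theorem 1.11 of [H]

If the local extensions also have $L^p$ operator norm at most $C\kappa_i$, the same summation gives
$$\|V\|_{L^r(S)}\le C\|K\|_{L^q(Q)}\|u\|_{L^p(P\cap Q^+)}+\|v\|_{L^r(S)}.$$
Theorem 1.11 of [H] asserts such a bound without the last term and with no assumption on the size of the holes. In the following example, no operator satisfies both that bound and the gradient bound.

Take $d=p=2$, $r=1$ and $Q=(-1,1)^2$. For $j\ge1$ let $\ell_j=4^j$ and $L_j=\ell_j^{10}$. A block of type $j$ is an interval of length $L_j$ cut into pieces of length $\ell_j$. Concatenate independent blocks, choosing type $j$ with probability proportional to $1/(j^2L_j)$. The mean length is finite, so the set of cut points has a stationary ergodic version $\Lambda$.

Let $\Lambda'$ be an independent copy, and let $P$ be the open $1$-neighbourhood of the grid $(\Lambda\times\mathbb R)\cup(\mathbb R\times\Lambda')$. Take $\mathfrak r=1/4$. Place the Voronoi centres at unit spacing along the grid lines, starting from the crossings. The domain is uniformly Lipschitz, so all the hypotheses hold.

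By Borel–Cantelli, for all large $j$ a block of type $j$ occurs among the first $j^3L_j$ blocks. Write $L=L_j$ and $\ell=\ell_j$. By the law of large numbers, for some $m\le Cj^3L$ the set $mQ$ contains a square $\Sigma$ of side $L$ in which the grid has mesh $\ell$.

Let $u$ be a cut-off supported in the concentric square $\frac12\Sigma$, equal to $1$ on $\frac14\Sigma$, with $|\nabla u|\le C/L$. Then
$$\|u\|_{L^2(P)}\le CL\ell^{-1/2},\qquad\|\nabla u\|_{L^2(P)}\le C\ell^{-1/2}.$$
The Voronoi cells near $\frac12\Sigma$ have diameter $O(\ell)$. So the remainder integrands vanish outside $\Sigma$, and at each point consist of $O(\ell^4)$ differences of size $O(\ell/L)$. Their integrals are $O(\ell^5L)$.

The two asserted bounds would thus give
$$\|Uu\|_{L^1(\Sigma)}+\ell\|\nabla Uu\|_{L^1(\Sigma)}\le C\big(mL\ell^{-1/2}+m\ell^{1/2}+\ell^6L\big)=o(L^2).$$
But $Uu=1$ on the grid lines in $\frac14\Sigma$. Integrating along horizontal segments of length $\ell$ shows that the left side is at least $cL^2$, a contradiction.

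### 5.3 The pipe model

In [H, Theorem 1.16], with $d=2$ and $\mathfrak r=1$, one deletes every Poisson point that has another within distance $2$. The domain consists of discs of radius $1/2$ at the remaining points, and of pipes with independent radii along their Delaunay edges.

Let the radii be uniform on $[0.01,0.02]$. They are bounded below, so that theorem asserts the gradient estimate in (1) for all $1\le r<p$. We show that it fails for $r=4<p<\infty$. The reason is that a pipe can nearly touch the disc at a third point.

With positive probability, $B(0,40)$ contains exactly four Poisson points $x,y,z,z'$, lying within $10^{-4}$ of
$$(-3,0),\qquad(3,0),\qquad(0,0.515),\qquad(0,-20),$$
respectively. All four survive. The circumdiscs of $xyz$ and $xyz'$ lie in $B(0,40)$, and each excludes the fourth point. So both triangles are Delaunay, and no edge other than $xy$ enters the interior of their union.

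Hence $B(0,1/4)$ meets only two pieces of the domain: the pipe along $xy$ and the disc $B(z,1/2)$. Given the points, the gap between these pieces lies in $(0,\varepsilon)$ with probability $100\varepsilon$, for small $\varepsilon$.

The square $(-m,m)^2$ contains at least $cm^2$ disjoint translates of $B(0,40)$, and the corresponding events are independent. The probability that none has a gap in $(0,1/m)$ is at most $e^{-c'm}$. So almost surely such a gap exists for every large integer $m$.

Centre the coordinates at that translate. Fix $\zeta\in C_c^\infty(B(0,1/4))$ with $\zeta=1$ on $B(0,1/8)$. Let $u=\zeta$ on $B(z,1/2)$ and $u=0$ on the rest of the domain. Then $\|\nabla u\|_{L^p}\le C$, while $u$ takes the values $0$ and $1$ at distance less than $1/m$.

By Morrey's inequality, every extension satisfies $\|\nabla Uu\|_{L^4}\ge cm^{1/2}$. The asserted estimate is $\|\nabla Uu\|_{L^4}\le Cm^{1/2-2/p}$, which therefore fails for large $m$.
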